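\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\cI{{\mathcal I}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cZ{{\mathcal Z}}
\def\fe{{\mathfrak e}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem{Qu}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The estimate of Lang-Weil type over finite rings]{A short proof of the uniform estimate of Lang-Weil type over finite rings}
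\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a $\ZZ$-scheme of finite type. K.~H.~Nguyen recently bounded $|\#X(\ZZ/p^m\ZZ)-p^l\#X(\ZZ/p^{m-1}\ZZ)|$ from above and from below, uniformly in $p$, by means of the actual poles of the Igusa local zeta function of $X$. In this paper, we give a short proof of his theorem, including its version over number fields. Starting from Denef's formula, we iterate the partial fraction identity for two linear factors. This writes $\#X(\ZZ/p^m\ZZ)$ as an exponential polynomial in $m$ whose coefficients, for large $p$, are bounded in terms of the complexity of $X$. Both estimates are read off from this expression. No interpolation formula is needed, and we never have to decide which candidate poles cancel.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a $\ZZ$-scheme of finite type. Its \emph{complexity} is at most $D$ if it is a union of at most $D$ open subschemes, each isomorphic to the zero scheme in $\AA^D$ of $D$ polynomials of degree at most $D$. Over finite fields, the trace formula gives
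\begin{equation}\label{trace}
\#X(\FF_{p^m})=\sum_\alpha n_\alpha\alpha^m\qquad(m\geq1)
\end{equation}
with algebraic numbers $\alpha$ and integers $n_\alpha$, and $\sum|n_\alpha|$ is bounded in terms of the complexity (see \cite{Katz}). Because of this bound, information on the size of the $\alpha$ turns at once into estimates that are uniform in $p$, such as that of Lang and Weil \cite{LW}.

One would like to argue in the same way over the rings $\cO_L/\cM_L^m$. Here $L$ is a non-Archimedean local field with valuation ring $\cO_L$, maximal ideal $\cM_L$, and residue field $k_L$ of characteristic $p_L$ and cardinality $q_L$. For local complete intersections with rational singularities, uniform estimates over these rings were found by Aizenbud and Avni \cite{AA} and developed in \cite{Glazer,CGH}. For general $X$, one considers the Igusa local zeta function
\[
\cZ_{L,X}(t)=\sum_{m\geq1}\#X(\cO_L/\cM_L^m)\,t^m .
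\]
It is rational when $L$ has characteristic zero, by the work of Igusa, Meuser and Denef (see \cite{Igusa,Meuser,Denef84}). A log resolution provides a list of candidate poles, and uniform bounds in terms of the candidates can be obtained by expanding Denef's formula, as in \cite{ChN,CMN}. However, candidates often cancel, and a bound in terms of the actual poles is then much stronger. Such a bound is the main theorem of Nguyen's paper \cite{Nguyen}, which builds on \cite{NguyenIdeals}.

To state it, let $l\in\RR$. Let $B_{L,X,l}$ be the set of $\alpha\in\CC^\times$ such that $(1-q_L^lt)\cZ_{L,X}(t)$ has a pole at $\alpha^{-1}$, and let $\fe_{\alpha,l}$ be the order of that pole. For $m\geq2$, put
\[
\cE_l(m)=\#X(\cO_L/\cM_L^m)-q_L^l\,\#X(\cO_L/\cM_L^{m-1}).
\]

\begin{thmA}[{\cite[Theorem A]{Nguyen}}]
For every non-Archimedean local field $L$ of characteristic zero, there are a constant $C_{X,L}$ and integers $e_{X,l,L}$ $(l\in\RR)$ with the following properties. If $B_{L,X,l}\neq\emptyset$, then
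\begin{align}
|\cE_l(m)|&\leq C_{X,L}\max_{\alpha\in B_{L,X,l}}m^{\fe_{\alpha,l}-1}(1+q_L^l|\alpha|^{-1})|\alpha|^m&&\text{for all }m\geq2,\label{upA}\\
|\cE_l(m)|&\geq q_L^{e_{X,l,L}}\max_{\alpha\in B_{L,X,l}}m^{\fe_{\alpha,l}-1}|\alpha|^m&&\text{for infinitely many }m.\label{lowA}
\end{align}
Moreover, there is an integer $M$ depending only on $X$ such that, for $p_L\geq M$, one can take $C_{X,L}$ to depend only on the complexity of $X$, and $e_{X,l,L}$ only on this complexity and $l$. If $B_{L,X,l}=\emptyset$, then $\cE_l(m)=0$ for all large $m$, and for all $m\geq2$ when $p_L\geq M$.
\end{thmA}

The last sentence spells out the degenerate case of an empty maximum. For small $p_L$, its restriction to large $m$ is necessary (see Example \ref{exempty}).

The proof in \cite{Nguyen} separates the candidate poles according to their position relative to the actual ones, and estimates the resulting numerators by Hermite interpolation over $\CC(y^{1/N})$. It has two cases, according to whether $1-q_L^lt$ removes the dominant pole. Further arguments, with Hilbert functions and Presburger sets, give the correct power of $m$ and the lower bound.

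We replace these steps by an analogue of \eqref{trace}. For $p_L\geq M$ we show that
\begin{equation}\label{explicit}
\#X(\cO_L/\cM_L^m)=\sum_\alpha P_\alpha(m)\alpha^m\qquad(m\geq1),
\end{equation}
where the number of terms, the degrees of the polynomials $P_\alpha$ \emph{and all their coefficients} are bounded in terms of the complexity of $X$. The reason is the identity
\begin{equation}\label{split}
\frac1{(1-\alpha t)(1-\beta t)}=\frac{w_{\alpha\beta}}{1-\alpha t}+\frac{w_{\beta\alpha}}{1-\beta t},\qquad w_{\alpha\beta}=\frac{\alpha}{\alpha-\beta}\quad(\alpha\neq\beta).
\end{equation}
The ratio of two distinct candidate poles stays away from $1$ uniformly in $q_L$, so the $w_{\alpha\beta}$ are bounded. Thus passing from Denef's formula to partial fractions costs only a constant. A candidate that cancels is simply a term of \eqref{explicit} with $P_\alpha=0$, and needs no attention.

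Our geometric input is the same as in \cite{Nguyen}: resolution of singularities in families, Denef's formula, and rationality for the remaining primes. Expansions like \eqref{explicit} are classical for a fixed field and also occur in \cite[Section 3]{Nguyen}. Our contribution is to bound all their coefficients first, and directly. As in \cite{NguyenIdeals,Nguyen}, the lower bound comes from integrality, which we use through Liouville's classical norm argument.

Section \ref{prelim} establishes \eqref{explicit}. Section \ref{main} proves Theorem A in the more general setting of \cite[Section 3]{Nguyen}. We do not treat Theorems B and C of \cite{Nguyen}, which concern exponential sums.

\section{Preliminaries}\label{prelim}

The first three subsections recall standard material, with proofs of the uniformity that we need. The new step is in Subsection \ref{partial}.

\subsection{Local fields}
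We fix a number field $K$ and an $\cO_K$-scheme $X$ of finite type, of complexity at most $D$ (defined as above, with coefficients in $\cO_K$). A \emph{local field over $\cO_K$} is a non-Archimedean local field $L$, of any characteristic, with a ring homomorphism $\cO_K\to\cO_L$. We write $q=q_L$, we denote the valuation of $L$ by $\ord$, and we give $\cO_L^n$ its Haar measure $|dx|$ of total mass $1$.

For any subset $W\subset X(k_L)$, let $A_m$ be the number of points of $X(\cO_L/\cM_L^m)$ whose reduction lies in $W$, and put
\[
\cZ_{L,W}(t)=\sum_{m\geq1}A_mt^m .
\]

\subsection{Resolution of singularities}
Let $U$ be a Noetherian scheme and $\cI$ an ideal sheaf on $\AA^n_U$. By a \emph{log resolution of $\cI$ over $U$} we mean a proper morphism $h:Y\to\AA^n_U$, with finitely many divisors $(E_i)_{i\in T}$ on $Y$ and positive integers $N_i,\nu_i$, such that:
\begin{itemize}
\item[(a)] $Y$ is covered by open charts with \'etale maps to $\AA^n_U$, and the $E_i$ that meet a chart are defined there by distinct coordinates;
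\item[(b)] $\cI\cO_Y=\cO_Y(-\sum N_iE_i)$, and the Jacobian determinant of $h$ generates the ideal $\cO_Y(-\sum(\nu_i-1)E_i)$;
\item[(c)] $h$ is an isomorphism over the complement of the zero locus of $\cI$.
\end{itemize}
These conditions are preserved by base change. By Hironaka's theorem, a log resolution exists if $U$ is the spectrum of a field of characteristic zero and $\cI\neq0$ (see \cite{Hironaka} or \cite[Chapter 3]{Kollar}). For $I\subset T$, put $E_I=\bigcap_{i\in I}E_i$, with $E_\emptyset=Y$, and $E_I^\circ=E_I\setminus\bigcup_{i\notin I}E_i$.

\begin{lem}\label{resolution}
Let $n=D+1$. There is a positive integer $R$, depending only on $D$, with the following property. Let $f_1,\dots,f_D\in\cO_K[x_1,\dots,x_D]$ have degree at most $D$. If $L$ is a local field over $\cO_K$ and $p_L$ is large enough in terms of the $f_j$, then $(f_1,\dots,f_D,x_n)$ has a log resolution over $\Spec\cO_L$ such that $\#T,N_i,\nu_i\leq R$ and
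\[
\#E_I(k_L)\leq Rq^{n-\#I}\qquad\text{for all }I\subset T.
\]
\end{lem}

\begin{proof}
Let $S$ be the affine space over $\ZZ$ parametrizing the tuples $(f_1,\dots,f_D)$. The universal ideal $(f_1,\dots,f_D,x_n)$ on $\AA^n_S$ is non-zero on every fiber, because it contains $x_n$. Let $V\subset S$ be an integral closed subscheme dominating $\Spec\ZZ$. A log resolution over the function field of $V$ spreads out to one over a dense open subscheme $U\subset V$ (see \cite[\S8 and 17.7.8]{EGA}). Start with $V=S$, and repeat with the irreducible components of $V\setminus U$ that dominate $\Spec\ZZ$. By Noetherian induction we obtain finitely many $U$, which together cover $S_\QQ$, and a log resolution over each of them.

Each of these resolutions is covered by finitely many charts as in (a). The \'etale map of a chart has fibers of bounded cardinality, and it sends $E_I$ into a coordinate subspace of codimension $\#I$ (if $E_I$ meets the chart). Hence a single $R$ works for the base changes along all morphisms $\Spec\cO_L\to U$.

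Finally, the given tuple is a morphism $\Spec\cO_K\to S$. It sends the generic point into some $U$, so it restricts to a morphism $\Spec\cO_K[1/a]\to U$ for some integer $a\geq1$. It suffices to take $p_L>a$.
\end{proof}

\subsection{Igusa local zeta functions}
We retain from Denef's formula only the following shape.

\begin{defn}
For integers $d\geq1$ and $q\geq2$, put
\[
\Gamma_d(q)=\{\alpha\in\CC\mid\alpha^d=q^a\text{ for some integer $a$ with }|a|\leq d^2\}.
\]
A function $F\in\QQ(t)$ is \emph{$(d,q)$-admissible} if it is a sum of at most $d$ fractions
\begin{equation}\label{fraction}
\frac{c}{(1-\alpha_1t)\cdots(1-\alpha_rt)},\qquad 0\leq r\leq d,\quad\alpha_j\in\Gamma_d(q),\quad c\in q^{-d}\ZZ,\quad|c|\leq d.
\end{equation}
\end{defn}

\begin{prop}\label{denef}
If $L$ has characteristic zero, then $\cZ_{L,W}$ is rational. Moreover, there are an integer $d$ depending only on $D$ and an integer $M$ depending only on $X$ such that $\cZ_{L,W}$ is $(d,q_L)$-admissible for all local fields $L$ over $\cO_K$ with $p_L\geq M$ and all $W\subset X(k_L)$.
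\end{prop}

\begin{proof}
A point of $X$ over a local ring lies in every open subscheme containing its reduction. Also, a sum of at most $D$ functions that are $(d,q)$-admissible is $(Dd,q)$-admissible. After partitioning $W$, we may therefore assume that $X\subset\AA^n$ is defined by $(f_1,\dots,f_D,x_n)$, as in Lemma \ref{resolution}.

For $x\in\cO_L^n$, let $v(x)$ be the least valuation of these generators at $x$. Let $\Omega$ be the set of $x\in\cO_L^n$ that reduce into $W$. Then $q^{-mn}A_m$ is the measure of $\{x\in\Omega\mid v(x)\geq m\}$. With $u=q^nt$ and $|u|<1$, this gives
\begin{equation}\label{poincare}
\cZ_{L,W}(t)=\int_\Omega(u+\dots+u^{v(x)})\,|dx|=\frac u{1-u}\Bigl(q^{-n}\#W-\int_\Omega u^{v(x)}|dx|\Bigr).
\end{equation}
If $L$ has characteristic zero, the last integral is a rational function of $u$ by \cite[Theorem 2.4]{VZ}, which applies to any tuple of polynomials and any compact open set $\Omega$. This is the first assertion.

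Now let $p_L$ be large and take the resolution of Lemma \ref{resolution}. Denef's formula (\cite[Theorem 3.1]{Denef87}, and \cite[Theorem 2.10]{VZ} for ideals) reads
\begin{equation}\label{formula}
\begin{gathered}
\int_\Omega u^{v(x)}|dx|=\sum_{I\subset T}c_I\prod_{i\in I}\frac{q^{-\nu_i}u^{N_i}}{1-q^{-\nu_i}u^{N_i}},\\
c_I=q^{-n}(q-1)^{\#I}\,\#\{\bar y\in E_I^\circ(k_L)\mid h(\bar y)\in W\}.
\end{gathered}
\end{equation}
We recall its proof, which is valid in every characteristic. By properness and (c), $h$ identifies $Y(\cO_L)$ with $\cO_L^n$ up to sets of measure zero. By (a) and Hensel's lemma, the points reducing to a given $\bar y\in E_I^\circ(k_L)$ form, in a chart, a product of $n$ cosets of $\cM_L$. The coordinates $y_i$ defining $E_i$, for $i\in I$, run through $\cM_L$. By (b), on this set $v\circ h=\sum_{i\in I}N_i\ord y_i$, and the Jacobian of $h$ has absolute value $\prod_{i\in I}|y_i|^{\nu_i-1}$. So $\bar y$ contributes
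\[
q^{-(n-\#I)}\prod_{i\in I}\sum_{j\geq1}(1-q^{-1})q^{-j\nu_i}u^{jN_i}
\]
if $h(\bar y)\in W$, and \eqref{formula} follows.

By Lemma \ref{resolution}, the numbers $c_I$ and $q^{-n}\#W$ lie in $q^{-n}\ZZ\cap[0,R]$. The fraction $u/(1-u)$ and each fraction in \eqref{formula} have the form
\[
\frac{q^at^b}{1-q^at^b}=-1+\prod_{\alpha^b=q^a}\frac1{1-\alpha t}
\]
with integers $1\leq b\leq R$ and $|a|\leq nR$. Substitute this in \eqref{poincare} and \eqref{formula}, and multiply out. Since $\#T\leq R$, the result is $(d,q)$-admissible for any multiple $d$ of $R!$ that is large enough in terms of $n$ and $R$.
\end{proof}

\subsection{Partial fractions}\label{partial}

\begin{lem}\label{gap}
Let $d\geq1$ be an integer and $l\in\RR$. There is $\delta(d,l)\in(0,1)$ such that $|1-\gamma|\geq\delta(d,l)$ whenever $\gamma\in\CC\setminus\{1\}$ and $\gamma^d=q^\theta$ for some $q\geq2$ and $\theta\in dl+\ZZ$.
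\end{lem}

\begin{proof}
If $\theta=0$, then $\gamma$ is one of the finitely many non-trivial $d$-th roots of unity. Otherwise $|\theta|\geq\epsilon$, where $\epsilon>0$ is the least absolute value of a non-zero element of $dl+\ZZ$. In that case $|\gamma|\leq2^{-\epsilon/d}$ or $|\gamma|\geq2^{\epsilon/d}$.
\end{proof}

\begin{prop}\label{key}
For every $d\geq1$ there is a constant $C$ with the following property. If $q\geq2$ and $F=\sum_mA_mt^m$ is $(d,q)$-admissible, then
\[
A_m=\sum_{\alpha\in\Gamma_d(q)}P_\alpha(m)\alpha^m\qquad\text{for all }m\geq1,
\]
where the $P_\alpha\in\CC[x]$ have degree less than $d$, and
\begin{itemize}
\item[(i)] every coefficient of $P_\alpha$ has absolute value at most $C$;
\item[(ii)] if $P_\alpha\neq0$, its leading coefficient has absolute value at least $q^{-C}$.
\end{itemize}
\end{prop}

\begin{proof}
Write $\Gamma=\Gamma_d(q)$ and $\delta=\delta(d,0)$. For distinct $\alpha,\beta\in\Gamma$, Lemma \ref{gap} gives
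\[
|w_{\alpha\beta}|=|1-\beta/\alpha|^{-1}\leq\delta^{-1}.
\]
If the denominator of a fraction \eqref{fraction} has two distinct factors, then \eqref{split} replaces that fraction by two others. Each has one factor fewer, and its numerator is multiplied by some $w_{\alpha\beta}$. After at most $d$ rounds we reach
\begin{equation}\label{pf}
F=c_0+\sum_{\alpha\in\Gamma}\sum_{j=1}^d\frac{c_{\alpha,j}}{(1-\alpha t)^j},
\end{equation}
where $c_0$ is a constant and each $c_{\alpha,j}$ is a sum of at most $d2^d$ terms. Each term is a numerator $c$ from \eqref{fraction} times at most $d$ of the numbers $w$. Hence
\[
|c_{\alpha,j}|\leq C_1:=d^2(2/\delta)^d.
\]
Expanding \eqref{pf} gives the formula for $A_m$ with $P_\alpha(x)=\sum_jc_{\alpha,j}\binom{x+j-1}{j-1}$, and (i) follows.

For (ii), we clear denominators and take a norm. The set $\Gamma$ has $g=d(2d^2+1)$ elements and is stable under $\Gal(\overline\QQ/\QQ)$. For $\alpha\in\Gamma$, the number $q^d\alpha$ is an algebraic integer of absolute value at most $q^{2d}$. So the product over ordered pairs
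\[
\Delta=\prod_{\alpha,\beta\in\Gamma,\ \alpha\neq\beta}(q^d\alpha-q^d\beta)
\]
is a non-zero rational integer with $|\Delta|\leq(2q^{2d})^{g^2}$, and every $\Delta w_{\alpha\beta}$ is an algebraic integer. Consequently $Hc_{\alpha,j}$ is an algebraic integer, where $H=q^d|\Delta|^d$.

Since $F\in\QQ(t)$ and the decomposition \eqref{pf} is unique, we have $\sigma(c_{\alpha,j})=c_{\sigma(\alpha),j}$ for all $\sigma\in\Gal(\overline\QQ/\QQ)$. Thus $Hc_{\alpha,j}$ has at most $g$ conjugates, each of absolute value at most $HC_1$. If $c_{\alpha,j}\neq0$, their product is a non-zero integer, whence $|c_{\alpha,j}|\geq(HC_1)^{-g}$. The leading coefficient of a non-zero $P_\alpha$ is $c_{\alpha,j}/(j-1)!$, for the largest $j$ with $c_{\alpha,j}\neq0$. As $q\geq2$, we have $d!\,(HC_1)^g\leq q^C$ for some $C$ depending only on $d$. This proves (ii).
\end{proof}

\section{The estimate of Lang-Weil type}\label{main}

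Let $M$ be as in Proposition \ref{denef}. In this section, $L$ is a local field over $\cO_K$ that has characteristic zero or satisfies $p_L\geq M$, and $W\subset X(k_L)$. For $l\in\RR$ and $m\geq2$, put $\cE_l(m)=A_m-q^lA_{m-1}$. This is the coefficient of $t^m$ in the rational function $(1-q^lt)\cZ_{L,W}(t)$. Let $B_l\subset\CC^\times$ be the set of inverses of its poles, and let $\fe_{\alpha,l}$ be the order of the pole $\alpha^{-1}$. If $B_l\neq\emptyset$, put
\[
\rho=\max_{\alpha\in B_l}|\alpha|,\qquad\fe=\max\{\fe_{\alpha,l}\mid\alpha\in B_l,\ |\alpha|=\rho\}.
\]

\begin{thm}\label{general}
There are a constant $C_{X,L}$ and integers $e_{X,l,L}$ such that the following holds for all $W$ and all $l\in\RR$.
\begin{itemize}
\item[(i)] If $B_l\neq\emptyset$, then $|\cE_l(m)|\leq C_{X,L}\,m^{\fe-1}(\rho+q^l)\rho^{m-1}$ for all $m\geq2$.
\item[(ii)] If $B_l\neq\emptyset$, then $|\cE_l(m)|\geq q^{e_{X,l,L}}m^{\fe-1}\rho^m$ for infinitely many $m$.
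\item[(iii)] If $B_l=\emptyset$, then $\cE_l(m)=0$ for all large $m$.
\end{itemize}
When $p_L\geq M$, one can take $C_{X,L}$ to depend only on $D$ and $e_{X,l,L}$ only on $D$ and $l$, and \textnormal{(iii)} holds for all $m\geq2$.
\end{thm}

\begin{proof}
For a given $L$ there are only finitely many $W$, so we may fix $W$. Since $\cZ_{L,W}$ is rational, there are a finite set $\Gamma\subset\CC^\times$, polynomials $P_\alpha$ and an integer $m_0\geq1$ such that
\[
A_m=\sum_{\alpha\in\Gamma}P_\alpha(m)\alpha^m\qquad(m\geq m_0).
\]
Choose $d$ and $C$ such that all $P_\alpha$ have degree less than $d$ and coefficients of absolute value at most $C$. Choose $\tau\in(0,1)$ such that $|\alpha|\leq\tau|\beta|$ whenever $\alpha,\beta\in\Gamma$ and $|\alpha|<|\beta|$. None of these data involves $l$. We write $\ll$ for an inequality up to a factor depending only on $d$, $C$, $\tau$ and $\#\Gamma$.

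If $p_L\geq M$, we use the data given by Propositions \ref{denef} and \ref{key}, with $\Gamma=\Gamma_d(q)$, $m_0=1$ and $\tau=2^{-1/d}$. The implied factors then depend only on $D$.

For $m>m_0$ we have
\begin{equation}\label{difference}
\cE_l(m)=\sum_{\alpha\in\Gamma}Q_\alpha(m)\alpha^m,\qquad Q_\alpha(x)=P_\alpha(x)-q^l\alpha^{-1}P_\alpha(x-1).
\end{equation}
For a non-zero polynomial $Q$, the only pole in $\CC$ of $\sum_mQ(m)\alpha^mt^m$ is $\alpha^{-1}$, and its order is $\deg Q+1$. Therefore
\[
B_l=\{\alpha\in\Gamma\mid Q_\alpha\neq0\},\qquad\fe_{\alpha,l}=\deg Q_\alpha+1.
\]
In particular, if $B_l=\emptyset$ then $\cE_l(m)=0$ for all $m>m_0$. This proves (iii).

We turn to (i). The coefficients of $Q_\alpha$ are $\ll1+q^l|\alpha|^{-1}$ in absolute value, so for $m>m_0$,
\[
|\cE_l(m)|\ll\sum_{\alpha\in B_l}m^{\fe_{\alpha,l}-1}(|\alpha|+q^l)|\alpha|^{m-1}\ll\bigl(m^{\fe-1}+m^d\tau^{m-1}\bigr)(\rho+q^l)\rho^{m-1}.
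\]
Since $m^d\tau^{m-1}\ll1$, this is (i) for $m>m_0$. The range $2\leq m\leq m_0$ occurs only if $p_L<M$. In this range,
\[
|\cE_l(m)|\leq(1+q^l)\max_{j\leq m_0}A_j\qquad\text{and}\qquad(\rho+q^l)\rho^{m-1}\geq(1+q^l)\mu^{m_0},
\]
where $\mu=\min\{1,\min_{\alpha\in\Gamma}|\alpha|\}$. So (i) holds after enlarging $C_{X,L}$ independently of $l$.

For (ii), choose $\beta\in B_l$ with $|\beta|=\rho$ and $\deg Q_\beta=\fe-1$. Let $b_\alpha$ be the coefficient of $x^{\fe-1}$ in $Q_\alpha$, so that $b_\beta\neq0$. By \eqref{difference}, as $m\to\infty$,
\[
\frac{\cE_l(m)}{m^{\fe-1}\beta^m}=b_\beta+\sum_{\alpha\neq\beta,\ |\alpha|=\rho}b_\alpha(\alpha/\beta)^m+o(1).
\]
The Ces\`aro means of this sequence tend to $b_\beta$. Hence $|\cE_l(m)|\geq\frac12|b_\beta|m^{\fe-1}\rho^m$ for infinitely many $m$, which gives (ii).

It remains to bound $b_\beta$ from below when $p_L\geq M$. Let $\gamma=q^l/\beta$, and let $\lambda$ be the leading coefficient of $P_\beta$. By \eqref{difference}, we have $b_\beta=(1-\gamma)\lambda$ if $\gamma\neq1$. If $\gamma=1$, then $\deg P_\beta=\fe$ and $b_\beta=\fe\lambda$. In both cases, Lemma \ref{gap} and Proposition \ref{key}(ii) give $|b_\beta|\geq\delta(d,l)q^{-C}$. As $q\geq2$, we can take
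\[
e_{X,l,L}=\lfloor\log_2\delta(d,l)-1-C\rfloor,
\]
which depends only on $D$ and $l$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Apply Theorem \ref{general} with $K=\QQ$ and $W=X(k_L)$. The quantity $m^{\fe-1}(\rho+q^l)\rho^{m-1}$ is one of the terms of the maximum in \eqref{upA}. For all large $m$, the maximum in \eqref{lowA} equals $m^{\fe-1}\rho^m$.
\end{proof}

\section{Examples and a question}

\begin{example}\label{exempty}
Let $X=\Spec(\ZZ/p^2\ZZ)$ and $L=\QQ_p$. Then $\cZ_{L,X}(t)=t+t^2$, so $B_{L,X,l}=\emptyset$ for every $l$, while $\cE_l(3)=-p^l$. Thus, if an empty maximum is read as $0$, the inequality \eqref{upA} can fail for finitely many $m$ at a small prime.
\end{example}

\begin{example}
Let $X=\AA^1_\ZZ$ and $l\neq1$. Then $B_{L,X,l}=\{q\}$ and $\cE_l(m)=(1-q^{l-1})q^m$. Letting $l\to\infty$, we see that the factor $1+q^l|\alpha|^{-1}$ in \eqref{upA} is needed if the constant is to be independent of $l$. Letting $l\to1$, we see that the exponent in \eqref{lowA} has to depend on $l$.
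\end{example}

\begin{example}
Let $X\subset\AA^4_\ZZ$ be the cone $x_1y_1+x_2y_2=0$. Counting solutions according to the valuation of $(x_1,x_2)$ gives
\[
A_m=q^{2m}+\sum_{j=0}^{m-1}(1-q^{-2})q^{2(m-j)}q^{m+j}=(1+q^{-1})\,q^{3m}-q^{-1}q^{2m}.
\]
Here $P_{q^2}=-q^{-1}$, so the power of $q$ in Proposition \ref{key}(ii) cannot be replaced by a constant. Also $\cE_3(m)=(1-q^{-1})q^{2m}$. In this case the smallness of $P_{q^2}$ absorbs the factor $1+q^l|\alpha|^{-1}=1+q$.
\end{example}

When $X_\QQ$ is a local complete intersection of pure dimension $l$ with rational singularities, one expects from Igusa's conjecture for exponential sums that this factor can always be removed (see \cite[Section 1]{Nguyen}). By \eqref{difference}, that would follow from a positive answer to the next question.

\begin{Qu}
For such an $X$ and large $p_L$, are the coefficients of $P_\alpha$ in \eqref{explicit} bounded by $C|\alpha|q_L^{-l}$, with $C$ depending only on $X$?
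\end{Qu}

\end{document}
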